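\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem*{remark}{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\renewcommand{\H}{\mathrm{H}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
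\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title{\large\textbf{On potential density of rational points on K3 and Enriques surfaces\\ in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over any infinite field of positive characteristic, rational points are potentially dense on every Enriques surface, and on every K3 surface that has a genus one fibration or infinitely many automorphisms. For an arbitrary K3 surface we prove the same for a suitable Hilbert scheme of points. The characteristics $2$ and $3$ are included.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper establishes the potential density theorems of Bogomolov--Tschinkel and Hassett--Tschinkel in positive characteristic. We first state the arithmetic result for surfaces, and then the geometric theorem behind it.

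Let $V$ be a geometrically integral variety over a field $K$. Rational points are \emph{potentially dense} on $V$ if $V(K')$ is Zariski dense for some finite extension $K'/K$. Over number fields this is expected for all K3 surfaces. It is known for those with an elliptic fibration or an infinite automorphism group (\cite{BT00, Has03}), and for Enriques surfaces (\cite{BT98}). The same question arises over the other global fields, the function fields of curves over finite fields.

\begin{theoremA}
Let $K$ be an infinite field of characteristic $p>0$, and let $X$ be a smooth projective surface over $K$. Rational points are potentially dense on $X$ if $X_{\bar K}$ is one of the following:
\begin{enumerate}
\item[(a)] a K3 surface with a genus one fibration;
\item[(b)] a K3 surface with infinite automorphism group;
\item[(c)] an Enriques surface.
\end{enumerate}
\end{theoremA}

Case (a) contains every K3 surface of geometric Picard number at least $5$, and every smooth quartic surface containing a line. Potential density is clear for unirational surfaces, but a unirational K3 surface must be supersingular. Supersingular K3 surfaces are known to be unirational when $p=2$ (\cite{RS78}) or when the Artin invariant is at most $9$ (\cite{Zou26}). Theorem~A also covers Artin invariant $10$, and its main content concerns surfaces of finite height.

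The closest earlier work in characteristic $p$ is about rational curves. Tayou \cite{Tay20} showed that an elliptic K3 surface contains infinitely many of them if the fibration is not isotrivial or if $p\ge5$. He left open the isotrivial fibrations in characteristics $2$ and $3$, where wild ramification interferes. Chen, Gounelas and Liedtke \cite{CGL22} obtained infinitely many rational curves on every K3 surface for $p\geq5$. These theorems hold over $\bar K$ and do not bound the fields of definition of the curves. To deduce potential density, one needs infinitely many rational curves over a single finite extension of $K$. The multiples of the point in our general theorem provide them.

For an algebraically closed field $k$, call a finite extension $L$ of $F=k(t)$ \textbf{rational} if $L\cong k(u)$ over $k$.

\begin{theoremB}
Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$, and suppose that $X$ admits an elliptic fibration. Then there are an elliptic fibration $\pi\colon X\to\IP^1$ and a rational extension $L/F$ with the following properties: the generic fiber of $\pi$ has an $L$-point, and its Jacobian $E$ has an $L$-point of infinite order.

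If $\rho(X)<22$, one may take for $\pi$ any non-isotrivial elliptic fibration on $X$, and arrange that $\rank E(L)>\rank E(F)$.
\end{theoremB}

Theorem~A says nothing about K3 surfaces that have a finite automorphism group and no genus one fibration. These have Picard number at most $4$, and we do not prove potential density for them. For symmetric products no hypothesis is needed. The next result is due to Hassett and Tschinkel \cite{HT00} over number fields.

\begin{theoremC}
Let $X$ be any K3 surface over an infinite field $K$ of characteristic $p>0$. Let $H_0$ be a very ample line bundle on $X_{\bar K}$ and put $g=2H_0^2+1$. Then rational points are potentially dense on the Hilbert scheme $X^{[g]}$.
\end{theoremC}

\paragraph{Sketch of Proofs}
The starting point for Theorem~B is an idea of Bogomolov and Tschinkel, also used in \cite{Has03, Tay20}. Every class in the Tate--Shafarevich group $\Sha(E)$ is represented by a K3 surface. That surface has a rational multisection, so the class dies in a rational extension $L$. Apply this to a class of large prime order $\ell$. If a lift $c\in\H^1(F,E[\ell])$ survives in $L$, then it comes from a nonzero element of $E(L)/\ell$, and this yields the desired point.

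We must therefore show that the finite cover of $\IP^1$ defined by $c$ has no component of genus $0$. For isotrivial fibrations, \cite{Has03, Tay20} estimate such genera from the list of singular fibers, and this is where tameness is needed. We use instead that the cover is isomorphic to $E[\ell]$ over every completion of $F$. The two covers then have the same discriminant, however wild the ramification is, and the discriminant never has to be computed.

This settles all cases except when $X$ is supersingular or $E$ becomes constant over a curve of genus at most $1$. In those cases $\rho(X)\ge18$. Nikulin's classification of hyperbolic lattices then leaves only certain Kummer surfaces, which we treat with a curve of genus $2$.

Theorem~A follows from Theorem~B by taking multiples of the point. For Theorem~C we use the abelian fibration of \cite{HT00}. Lefschetz pencils show, in every characteristic, that its generic fiber is simple and that the relevant point has infinite order.

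\begin{remark}
Finite extensions are allowed to be inseparable throughout. We do not claim that the extension $K'/K$ in Theorems~A and~C can be chosen separable.
\end{remark}

\paragraph{Organization of Paper}
Section~2 contains a density criterion and the known facts about K3 surfaces that we need. Theorem~B is proved in Section~3, Theorem~A in Section~4, and Theorem~C in Section~5.

\paragraph{Notations and conventions}
\begin{enumerate}
\item[(a)] The field $k$ is algebraically closed of characteristic $p>0$, and $k=\bar K$ whenever a ground field $K$ is given. The letter $\ell$ denotes a prime different from $p$.
\item[(b)] We put $F=k(t)$, with separable closure $F^s$. For $v\in\IP^1(k)$, the completion of $F$ at $v$ is $F_v$.
\item[(c)] A genus one fibration is \emph{elliptic} if its generic fiber is smooth, and \emph{quasi-elliptic} otherwise. It need not have a section. The Picard number is denoted by $\rho$.
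\end{enumerate}

\section{Preliminaries}

\subsection{A density criterion}

The following criterion is standard (cf.\ \cite{HT00}). The case $A=0$ says that geometrically unirational varieties have potentially dense rational points.

\begin{lemma}\label{lem:criterion}
Let $V$ be a geometrically integral variety over an infinite field $K$. Let $A$ be an abelian variety over $L=k(u_1,\dots,u_d)$, and let $P\in A(L)$ be a point whose multiples are Zariski dense in $A$. If the function field of $V_k$ embeds over $k$ into that of $A$, then rational points are potentially dense on $V$.
\end{lemma}

\begin{proof}
Extend $A$ to an abelian scheme $\sA$ over a dense open $U\subseteq\mathbb{A}^d_k$, such that $P$ extends to a section. The embedding gives a dominant rational map $\varphi\colon\sA\dashrightarrow V_k$. The data $U,\sA,P,\varphi$ descend to a finite extension $K'$ of $K$. As $K'$ is infinite, $U(K')$ is dense in $U$. So the closure of $\sA(K')$ contains the image of $nP$ for every $n$, and these images have dense union. Thus $\sA(K')$ is dense in $\sA$, and its image under $\varphi$ is dense in $V$.
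\end{proof}

\subsection{Elliptic K3 surfaces and their twists}

\begin{setup}\label{setup}
Let $\pi\colon X\to\IP^1$ be an elliptic fibration on a K3 surface over $k$. Let $E/F$ be the Jacobian of the generic fiber, and let $\alpha\in\H^1(F,E)$ be the class of the generic fiber. Put
\[
\Sha(E)=\ker\Big(\H^1(F,E)\to\prod_v\H^1(F_v,E)\Big).
\]
For $\gamma\in\Sha(E)$, let $\pi_\gamma\colon X_\gamma\to\IP^1$ be the relatively minimal smooth projective model of the corresponding torsor. Write $J=X_0$.
\end{setup}

\begin{proposition}\label{prop:twists}
In Set-up~\ref{setup}, the following hold.
\begin{enumerate}
\item[(a)] We have $\alpha\in\Sha(E)$. Every $X_\gamma$ is a K3 surface, and $\rho(X_\gamma)=\rho(X)$.
\item[(b)] If $\rho(X)<22$, then $\Sha(E)[\ell]\ne0$ for every $\ell\neq p$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is well known (\cite[Ch.~V]{CD89}, \cite[Ch.~11]{Huy16}). We recall the argument, which does not depend on $p$.

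(a) Suppose a fiber of $\pi$ were $mD$ with $m>1$. Then $h^0(D)=1$, whereas Riemann--Roch gives $h^0(D)\ge2$. So there are no multiple fibers. By the Kodaira--N\'eron classification every fiber has a reduced component, and Hensel's lemma gives $\alpha\in\Sha(E)$.

Each $X_\gamma$ is \'etale locally on $\IP^1$ isomorphic to $J$, with transition maps given by translations. Hence the fibers of $\pi_\gamma$ and the line bundle $R^1\pi_{\gamma*}\sO$ do not depend on $\gamma$. Taking $\gamma=\alpha$ shows that this line bundle is $\sO(-2)$. The Leray spectral sequence and the canonical bundle formula now give $h^1(\sO_{X_\gamma})=0$ and $\omega_{X_\gamma}\cong\sO$. By the Shioda--Tate formula, $\rho(X_\gamma)$ depends only on the fibers and on $\rank E(F)$.

(b) By a theorem of Artin, $\Sha(E)\cong\Br(J)$ (\cite[\S4]{Gro68}). The Kummer sequence gives $\dim_{\IF_\ell}\Br(J)[\ell]=22-\rho(J)$.
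\end{proof}

The next theorem is due to Bogomolov and Mumford. For this form of it, valid in every characteristic, see \cite[Thm.~2.1]{LL12}.

\begin{theorem}\label{thm:BM}
On a K3 surface over $k$, every nonzero effective divisor is linearly equivalent to a sum of rational curves.
\end{theorem}

\begin{corollary}\label{cor:split}
Every $\gamma\in\Sha(E)$ becomes trivial over some rational extension of $F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:BM} to a very ample divisor on $X_\gamma$. One of the resulting rational curves is not contained in a fiber. Its generic point is a point of the torsor over a rational extension of $F$.
\end{proof}

Finally, we need the part of Nikulin's classification that concerns lattices of rank at least $18$. It is contained in \cite[Thm.~1]{Nik14} and the list following that theorem, and it holds in every characteristic. Below, $U$ is the hyperbolic plane and root lattices are negative definite.

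\begin{theorem}\label{thm:Nikulin}
Let $X$ be a K3 surface over $k$ with $\rho(X)\ge18$. Suppose that $\NS(X)$ is isomorphic neither to $U\oplus E_8^{\oplus2}$ nor to $U\oplus E_8^{\oplus2}\oplus A_1$. Then $X$ has a genus one fibration, with fiber class $f$, such that the components of its fibers do not span $f^\perp\subseteq\NS(X)_\IQ$.
\end{theorem}

\section{Proof of Theorem B}

We work in Set-up~\ref{setup} throughout this section.

\subsection{Selmer classes survive in rational extensions}

Let $Z$ be a finite \'etale $F$-scheme. Write $d_v(Z)$ for the valuation of the discriminant of the maximal order of the \'etale $F_v$-algebra $\sO(Z)\otimes_FF_v$. This number depends only on $Z_{F_v}$ and is additive in disjoint unions. If $Z$ is connected, let $g(Z)$ be the genus of the smooth projective curve over $k$ with generic point $Z$. The Hurwitz formula reads
\begin{equation}\label{eq:Hurwitz}
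2g(Z)-2=-2\deg Z+\sum_v d_v(Z).
\end{equation}
By L\"uroth's theorem, a finite \'etale $F$-scheme that has a point over a rational extension has a component of genus $0$.

Suppose that $j(E)\in k$, and let $E_0/k$ be an elliptic curve with this $j$-invariant. Then $E$ is the twist of $E_0$ by a homomorphism $\Gal(F^s/F)\to\Aut(E_0)$. We denote its image by $G$, and the corresponding Galois cover of smooth projective curves by $C\to\IP^1$.

\begin{definition}
The fibration $\pi$ is \textbf{of Kummer type} if $j(E)\in k$ and $g(C)\le1$.
\end{definition}

Let $\Sel_\ell(E)\subseteq\H^1(F,E[\ell])$ be the preimage of $\Sha(E)$, so that there is an exact sequence
\begin{equation}\label{eq:Selmer}
0\to E(F)/\ell\to\Sel_\ell(E)\to\Sha(E)[\ell]\to0.
\end{equation}
For $c\in\Sel_\ell(E)$, let $Z_c$ be the corresponding $E[\ell]$-torsor. It is a finite \'etale $F$-scheme of degree $\ell^2$.

\begin{lemma}\label{lem:local}
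Suppose that $\ell$ does not divide the order of any component group of the N\'eron model of $E$. Then $(Z_c)_{F_v}\cong E[\ell]_{F_v}$ for all $c\in\Sel_\ell(E)$ and all $v$.
\end{lemma}

\begin{proof}
Multiplication by $\ell$ is \'etale and surjective on the identity component of the N\'eron model. The valuation ring of $F_v$ is strictly henselian, so the points of the identity component over this ring form an $\ell$-divisible group. Its index in $E(F_v)$ is prime to $\ell$, and hence $E(F_v)/\ell=0$. Thus $\H^1(F_v,E[\ell])\to\H^1(F_v,E)$ is injective, and $c$ is trivial over $F_v$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose that $\pi$ is not of Kummer type. For all but finitely many primes $\ell$, the following hold for every rational extension $L/F$:
\begin{enumerate}
\item[(a)] $E(L)[\ell]=0$;
\item[(b)] the restriction map $\Sel_\ell(E)\to\H^1(L,E[\ell])$ is injective.
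\end{enumerate}
\end{proposition}

\begin{proof}
Take $\ell\ge13$ as in Lemma~\ref{lem:local}, and put $T=E[\ell]\smallsetminus\{0\}$. Let $c\in\Sel_\ell(E)$ be nonzero. It suffices to show that neither $T$ nor $Z_c$ has a component of genus $0$.

\textbf{Case 1: $j(E)\notin k$.} By Igusa's theorem \cite{Igu59}, the image of $\Gal(F^s/F)$ in $\Aut(E[\ell])$ is $\SL_2(\IF_\ell)$ for all but finitely many $\ell$. For such $\ell$ the scheme $T$ is connected, and the curve with generic point $T$ has a nonconstant map to the modular curve $X_1(\ell)_k$. Therefore
\[
g(T)\ge g(X_1(\ell))=\frac{(\ell-5)(\ell-7)}{24}\ge2.
\]

We claim that $Z_c$ is connected. The Galois group acts on the affine plane $Z_c(F^s)$ through a subgroup $\Gamma\subseteq\IF_\ell^2\rtimes\SL_2(\IF_\ell)$ that surjects onto $\SL_2(\IF_\ell)$. The subgroup of translations in $\Gamma$ is stable under $\SL_2(\IF_\ell)$, so it is $0$ or $\IF_\ell^2$. In the first case $\Gamma\cong\SL_2(\IF_\ell)$ has a central element with linear part $-1$. This element has a unique fixed point, which is then fixed by all of $\Gamma$. That contradicts $c\ne0$. So $\Gamma$ contains all translations, and the claim follows.

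By Lemma~\ref{lem:local}, $d_v(Z_c)=d_v(E[\ell])=d_v(T)$ for all $v$. Since $\deg Z_c=\deg T+1$, formula \eqref{eq:Hurwitz} gives $g(Z_c)=g(T)-1\ge1$.

\textbf{Case 2: $j(E)\in k$.} By hypothesis $g(C)\ge2$. For $\sigma\in G$ with $\sigma\ne1$, the endomorphism $1-\sigma$ of $E_0$ has degree $2-\operatorname{tr}\sigma\in\{1,2,3,4\}$. So $G$ acts freely on $E_0[\ell]\smallsetminus\{0\}$. Hence $T$ is a disjoint union of copies of the generic point $\xi$ of $C$, and it has no component of genus $0$.

As $\xi$ is Galois over $F$, the scheme $\xi_{F_v}$ is a disjoint union of copies of the spectrum of a single field $M_v$. Put $\delta_v=d_v(\xi)/|G|$. Then the discriminant of $M_v/F_v$ has valuation $[M_v:F_v]\,\delta_v$. By \eqref{eq:Hurwitz},
\[
\sum_v\delta_v=2+\frac{2g(C)-2}{|G|}.
\]

Let $D$ be a component of $Z_c$, of degree $n$. We have $n\ge2$ because $c\ne0$. By Lemma~\ref{lem:local}, $D_{F_v}$ is isomorphic to an open and closed subscheme of $\{0\}\sqcup T_{F_v}$. So after removing at most one point of degree one, it is a disjoint union of copies of $\operatorname{Spec}M_v$. It follows that $d_v(D)\ge(n-1)\delta_v$. Using \eqref{eq:Hurwitz} once more, we get
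\[
2g(D)-2\ \ge\ -2n+(n-1)\Big(2+\frac{2g(C)-2}{|G|}\Big).
\]
Equivalently, $g(D)\ge(n-1)(g(C)-1)/|G|$, which is positive.
\end{proof}

\begin{corollary}\label{cor:rank}
Suppose that $\pi$ is not of Kummer type and that $\rho(X)<22$. Then there is a rational extension $L/F$ such that $\alpha_L=0$ and $\rank E(L)>\rank E(F)$.
\end{corollary}

\begin{proof}
Choose $\ell$ as in Proposition~\ref{prop:key} and prime to the order of $\alpha$. By Proposition~\ref{prop:twists} there is a class $\beta\in\Sha(E)$ of order $\ell$. By Corollary~\ref{cor:split}, the class $\alpha+\beta$ becomes trivial over a rational extension $L$. The orders of $\alpha$ and $\beta$ are coprime, so both are multiples of $\alpha+\beta$. Hence $\alpha_L=\beta_L=0$.

Let $S\subseteq\Sel_\ell(E)$ be the preimage of the subgroup generated by $\beta$. By Proposition~\ref{prop:key}(b), restriction embeds $S$ into
\[
\ker\big(\H^1(L,E[\ell])\to\H^1(L,E)\big)=E(L)/\ell.
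\]
In view of \eqref{eq:Selmer}, this gives $\dim E(L)/\ell\ge\dim E(F)/\ell+1$.

The group $E(L)$ has no $\ell$-torsion by Proposition~\ref{prop:key}(a). In particular $E_L$ is not isogenous to a constant elliptic curve, so $E(L)$ is finitely generated by the Lang--N\'eron theorem. The two dimensions above are therefore the ranks of $E(L)$ and $E(F)$.
\end{proof}

\subsection{Fibrations of Kummer type}

\begin{lemma}\label{lem:rho}
If $\pi$ is of Kummer type, then $\rho(X)\ge18$. If moreover $\rho(X)\le19$, then $g(C)=1$ and $G=\{\pm1\}$.
\end{lemma}

\begin{proof}
All cohomology groups in this proof have coefficients in $\IQ_\ell$, and we omit Tate twists. The surface $J$ is birational to the quotient of $E_0\times C$ by the diagonal action of $G$. By blowing up $G$-orbits of points, we obtain a smooth projective surface $Y$ with a $G$-action and a $G$-invariant, generically finite morphism $Y\to J$. By the projection formula, pullback induces an injection
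\[
\H^2(J)/\NS(J)_{\IQ_\ell}\hookrightarrow\big(\H^2(Y)/\NS(Y)_{\IQ_\ell}\big)^G.
\]
By the K\"unneth formula, the target is a quotient of $W=(\H^1(E_0)\otimes\H^1(C))^G$. Hence
\[
22-\rho(X)=22-\rho(J)\le\dim W\le4.
\]

Suppose now that $\rho(X)\le19$, so that $\dim W\ge3$. Then $g(C)=1$, and in particular $G\ne1$. Assume that $G$ contains an element $\sigma\ne\pm1$. Its eigenvalues on $\H^1(E_0)$ are $\zeta^{\pm1}$ with $\zeta^2\ne1$. Its eigenvalues on $\H^1(C)$ are $\eta^{\pm1}$ for some $\eta$, because it acts on $C$ with degree one. At most two of the four products $\zeta^{\pm1}\eta^{\pm1}$ equal $1$. So $\dim W\le2$, which is a contradiction.
\end{proof}

The next lemma uses the gluing construction of Frey and Kani \cite{FK91}.

\begin{lemma}\label{lem:glue}
Let $C$ and $E_0$ be elliptic curves over $k$. There are a smooth projective curve $B$, an involution $\iota$ of $B$ with $B/\iota\cong\IP^1$, and nonconstant morphisms $a\colon B\to C$ and $b\colon B\to E_0$, such that $a\iota=-a$ and $b\iota=-b$.
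\end{lemma}

\begin{proof}
If $C$ and $E_0$ are isogenous, take $B=C$, $\iota=-1$ and $a=\mathrm{id}$, and let $b$ be an isogeny.

Otherwise, choose an isomorphism $C[\ell]\to E_0[\ell]$ that inverts the Weil pairings, and let $A$ be the quotient of $C\times E_0$ by its graph. The graph is maximal isotropic for $\ell$ times the product polarization. So this polarization descends to a principal polarization of $A$. A principally polarized abelian surface over $k$ is either a product of two elliptic curves or the Jacobian of a smooth curve of genus $2$ (\cite{Wei57}). As $C$ and $E_0$ are not isogenous, their images are the only elliptic curves through the origin of $A$. These images have $\ell^2$ points in common, so $A$ is not a product.

Thus $A$ is the Jacobian of a curve $B$ of genus $2$. Let $\iota$ be its hyperelliptic involution, and let $w$ be a fixed point of $\iota$. The embedding $x\mapsto[x-w]$ of $B$ into $A$ intertwines $\iota$ with $-1$, and its image generates $A$. Composing it with an isogeny $A\to C\times E_0$ gives $(a,b)$.
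\end{proof}

\begin{lemma}\label{lem:Kummer}
Suppose that $j(E)\in k$, $g(C)=1$ and $G=\{\pm1\}$. Then $E$ has a point of infinite order over some rational extension of $F$.
\end{lemma}

\begin{proof}
The separable double cover $C\to\IP^1$ is ramified. Take a ramification point as the origin of $C$, so that the covering involution is $-1$. Let $B,\iota,a,b$ be as in Lemma~\ref{lem:glue}. Through $a$, the field $L=k(B)^\iota$ is a rational extension of $F$. Since $\iota$ acts nontrivially on $k(C)\subseteq k(B)$, we have $L\otimes_Fk(C)=k(B)$. So $E_L$ is the quadratic twist of $E_0$ by $k(B)/L$, and
\[
E(L)=\{\phi\colon B\to E_0\mid\phi\iota=-\phi\}.
\]
The element $b$ of this group has infinite order, because it is nonconstant.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem B]
A non-isotrivial fibration is not of Kummer type, so the last assertion follows from Corollary~\ref{cor:rank}. For the first assertion we distinguish two cases.

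Suppose first that $X$ satisfies the hypotheses of Theorem~\ref{thm:Nikulin}. Take the fibration given by that theorem. The group of degree zero divisor classes on its generic fiber is the quotient of $f^\perp$ by the classes of the fiber components. So this group contains an element of infinite order. The fibration is then elliptic, since the $\Pic^0$ of a quasi-elliptic curve is a form of $\mathbb{G}_a$ and is killed by $p$. Thus $E(F)$ contains a point of infinite order. Corollary~\ref{cor:split} provides a rational extension $L$ with $\alpha_L=0$.

Suppose next that $X$ does not satisfy these hypotheses, so that $\rho(X)\le19$. Let $\pi$ be any elliptic fibration on $X$. If $\pi$ is not of Kummer type, we conclude by Corollary~\ref{cor:rank}.

If $\pi$ is of Kummer type, Lemma~\ref{lem:rho} gives $g(C)=1$, $G=\{\pm1\}$ and $\rho(X)\ge18$. So $\NS(X)$ is one of the two lattices excluded in Theorem~\ref{thm:Nikulin}, and its discriminant has absolute value $1$ or $2$. Let $f$ be the fiber class of $\pi$, which is primitive, and write $f\cdot\NS(X)=n\IZ$ with $n\geq1$. Then $\NS(X)+\IZ\,(f/n)$ is an integral lattice containing $\NS(X)$ with index $n$. Hence $n^2$ divides the discriminant, and $n=1$. The generic fiber therefore has a line bundle of degree one, and so it has an $F$-point. Thus $\alpha=0$, and we conclude by Lemma~\ref{lem:Kummer}.
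\end{proof}

\section{Proof of Theorem A}

\subsection{K3 surfaces}

\begin{proof}[Proof of (a)]
Suppose that $X_k$ has an elliptic fibration, and take $\pi$ and $L$ as in Theorem~B. The generic fiber of $\pi$ becomes isomorphic to $E_L$ over $L$. So the function field of $X_k$ embeds into that of $E_L$. The multiples of a point of infinite order are dense in $E_L$, and Lemma~\ref{lem:criterion} applies.

Suppose that $X_k$ has a quasi-elliptic fibration. Over the perfect closure of $F$, the normalization of the generic fiber is a smooth curve of genus $0$. The same then holds over $k(t^{1/p^m})$ for some $m$, and this curve is a projective line by Tsen's theorem. Hence $X_k$ is unirational, and Lemma~\ref{lem:criterion} applies with $A=0$.
\end{proof}

\begin{proof}[Proof of (b)]
Here the argument of \cite{BT00} carries over. The action of $\Aut(X_k)$ on $\NS(X_k)$ has finite kernel (\cite[\S2]{Nik14}), so its image is infinite. The group $\mathrm{GL}_\rho(\IZ)$ has a torsion-free subgroup of finite index. Hence some automorphism $\sigma$ acts on $\NS(X_k)$ with infinite order.

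By Theorem~\ref{thm:BM}, the group $\NS(X_k)$ is generated by the classes of finitely many rational curves. One of these curves, say $R$, must have an infinite orbit under $\sigma$. Choose a finite extension $K'/K$ over which both $\sigma$ and a parametrization $\IP^1\to R$ are defined. The $K'$-points are dense on each of the infinitely many curves $\sigma^n(R)$. So they are dense in $X$.
\end{proof}

A K3 surface over $k$ has a genus one fibration if and only if its N\'eron--Severi lattice contains a nonzero isotropic vector (\cite[\S2]{Nik14}). By Meyer's theorem this holds whenever $\rho\ge5$.

\subsection{Enriques surfaces}

\begin{proof}[Proof of (c)]
If $p\ne2$, or if $p=2$ and $\Pic^\tau_{X_k}\cong\mu_2$, then $X_k$ has an \'etale double cover by a K3 surface $Y$. We have $\rho(Y)\ge\rho(X_k)=10$, so $Y$ has a genus one fibration. The cover is defined over a finite extension of $K$, and we conclude by applying (a) to $Y$.

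In the remaining cases $p=2$, and $X_k$ is a classical or supersingular Enriques surface. Such a surface is unirational by a theorem of Blass and Crew (\cite[Thm.~2]{Bla82}). Lemma~\ref{lem:criterion} applies with $A=0$.
\end{proof}

\section{Hilbert schemes of points}

In this section $X$ is an arbitrary K3 surface over $k$, and $H_0$ is a very ample line bundle on $X$. Put $H=2H_0$ and $g=2H_0^2+1$. The members of $|H|\cong\IP^g$ are connected curves of arithmetic genus $g$, and $H^2=2g-2$. Let $N\subseteq|H|$ be the closed set of members that are not integral.

\subsection{The generic curve and its Jacobian}

\begin{lemma}\label{lem:simple}
The set $N$ has codimension at least $2$ in $|H|$. The Jacobian of the generic member of $|H|$ is geometrically simple.
\end{lemma}

\begin{proof}
As $H$ is twice a very ample class, $|H|$ contains a Lefschetz pencil (\cite[XVII, 2.5]{SGA7}). Each member of the pencil is smooth or has a single singular point, which is a node. A member that is not integral would be a sum $C_1+C_2$ with $C_1\cdot C_2=1$. Then $H\cdot C_1=C_1^2+1$ would be odd, because the intersection form is even. This contradicts $H=2H_0$. So there is a line in $|H|$ that misses $N$, which proves the first assertion.

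Since $\H^1(X,\IQ_\ell)=0$, the vanishing cycles of the pencil span all of $\H^1$ of a smooth member. The monodromy group of the pencil is therefore open in $\mathrm{Sp}_{2g}(\IQ_\ell)$ by \cite[Thm.~5.10]{Del74}. It is contained in the monodromy group of the family of all smooth members of $|H|$. So every open subgroup of the latter acts irreducibly on $\H^1$. This implies the second assertion.
\end{proof}

By Theorem~\ref{thm:BM} there is a rational curve $R\subset X$. Let $\nu\colon\IP^1\to R$ be its normalization, and put
\[
Z=\{(r,C)\in\IP^1\times|H|\ :\ \nu(r)\in C\}.
\]
This is a projective bundle over $\IP^1$, so $L=k(Z)$ is purely transcendental over $k$. The projection $Z\to|H|$ is surjective because $H$ is ample. Let $C_L$ be the base change to $L$ of the generic member of $|H|$, and let $A$ be its Jacobian. The curve $C_L$ has a tautological point $x_L\in C_L(L)$. Put
\[
P=\big[(2g-2)\,x_L-H|_{C_L}\big]\in A(L).
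\]

\begin{lemma}\label{lem:nontorsion}
The point $P$ has infinite order.
\end{lemma}

\begin{proof}
For $x\in X$, let $\Pi_x\subset|H|$ be the hyperplane of members through $x$. We first choose a suitable $x\in R$. Distinct points give distinct hyperplanes, so $\Pi_x$ contains a smooth member for all but finitely many $x$. Any three points of $X$ impose independent conditions on $|2H_0|$. Hence the members containing $R$ have codimension at least $3$. It follows that a component of $N$ of codimension $2$ lies in $\Pi_x$ for only finitely many $x\in R$. We can therefore fix $x\in R$ such that $\Pi=\Pi_x$ contains a smooth member and $N\cap\Pi$ has codimension at least $2$ in $\Pi$.

The point $P$ extends to a section of the relative Jacobian over the locus in $Z$ where the curve is smooth. Suppose that $mP=0$ for some $m\ge1$. Then $m(2g-2)x-mH$ is trivial on the generic member of $\Pi$. Consider
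\[
\sC=\{(y,C)\in(X\smallsetminus\{x\})\times\Pi\ :\ y\in C\},
\]
with its projections $q_1$ and $q_2$. It is a $\IP^{g-2}$-bundle over $X\smallsetminus\{x\}$, so it is smooth and
\begin{equation}\label{eq:Pic}
\Pic(\sC)=q_1^*\Pic(X)\oplus\IZ\cdot q_2^*\sO(1),
\end{equation}
with $q_1^*$ injective.

Because $x$ has been removed, $m\,q_1^*H$ is trivial on the generic fiber of $q_2$. It is therefore linearly equivalent to a combination of prime divisors that do not dominate $\Pi$. The map $q_2$ is flat of relative dimension one, and its geometric fibers are integral outside a set of codimension at least $2$. So each such prime divisor is the pullback of a divisor on $\Pi$. Hence $m\,q_1^*H$ is a multiple of $q_2^*\sO(1)$, which contradicts \eqref{eq:Pic}.
\end{proof}

\subsection{Proof of Theorem C}

\begin{proof}
We apply the constructions above to $X_k$. By Lemma~\ref{lem:simple} the abelian variety $A$ is geometrically simple, and by Lemma~\ref{lem:nontorsion} the point $P$ has infinite order. So the multiples of $P$ are Zariski dense in $A$.

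The $g$-fold fiber power of the universal curve over $|H|$ is flat over $|H|$ and has geometrically irreducible generic fiber. It is therefore irreducible. It surjects onto $X_k^g$, because any $g$ points lie on a member of $|H|\cong\IP^g$. Consequently $\Sym^gC_L\to\Sym^gX_k$ is dominant.

The target of this map is birational to $X_k^{[g]}$. The source is birational to $A$ over $L$, by the Abel--Jacobi map $D\mapsto[D-g\,x_L]$. So the function field of $X_k^{[g]}$ embeds into that of $A$, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\end{document}
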